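\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\scS{{\mathscr S}}
\def\cS{{\mathcal S}}
\def\cN{{\mathcal N}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\ft{{\mathfrak t}}
\def\sm{{\mathsf m}}
\def\eps{{\varepsilon}}
\def\jap#1{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A Freezing Principle for Hyperbolic Cauchy Problems]{A Freezing Principle and the Exact Loss\\ of Regularity and Decay for\\ Weakly Hyperbolic Cauchy Problems on $\R^d$}
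\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly hyperbolic operators, Oscillating coefficients, Levi conditions, Loss of derivatives, Loss of decay, Sobolev-Kato spaces}
\subjclass[2020]{35L15, 35L80, 35S05}

\begin{document}

\begin{abstract}
We consider second order Cauchy problems on $\R^d$ whose coefficients grow in space, degenerate according to a shape function $\lambda=\Lambda'$, and oscillate at speed $\lambda\Lambda^{-q}$ as $t\to0$. Let $q<2$, and let the imaginary part of the symbol keep its sign in time. We prove that the problem is uniformly wellposed if and only if the ordinary differential equations obtained by freezing $(x,\xi)$ have polynomially bounded solutions. These equations then give the exact loss in weighted Sobolev spaces. This principle fails for $q=2$, and it fails without the sign condition, although its sufficient half survives if the imaginary part is replaced by its modulus. As an application we correct a theorem of Coriasco, Girardi and Uday Kiran and make it global in time.
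\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much regularity and decay is lost by the solutions of a class of weakly hyperbolic equations with unbounded coefficients. Let $D=-i\partial_x$ and
\[
L=\partial_t^2+a(t,x,D),\qquad a(t,x,\xi)=p(t,x,\xi)+b(t,x)\cdot\xi+c(t,x),
\]
where $p$ is a real quadratic form in $\xi$. We consider the problem
\begin{equation}\label{eq:main}
\begin{cases}
Lu=g&\text{in }(0,T]\times\R^d,\\
u(0)=\varphi,\quad u_t(0)=\psi,
\end{cases}
\end{equation}
in the Sobolev-Kato spaces $H^{s,\sigma}=\{u:\jap x^s\jap D^\sigma u\in L^2\}$, where $\jap x=(1+|x|^2)^{1/2}$. The form $p$ is comparable to $\lambda(t)^2\jap x^2|\xi|^2$, for a shape function $\lambda$ which may vanish at $t=0$. Each time derivative of the coefficients may cost a factor
\[
\Sigma(t)=\lambda(t)\Lambda(t)^{-q},\qquad \Lambda(t)=\int_0^t\lambda(t')\,dt'.
\]

Strictly hyperbolic problems in these spaces are treated by Cordes \cite{Co}. For degenerate or singular coefficients, see Ascanelli and Cappiello \cite{AC} and Pattar and Uday Kiran \cite{PK}. Our starting point is the paper of Coriasco, Girardi and Uday Kiran \cite{CGU}, who adapt the parametrix of Yagdjian \cite{Ya} to \eqref{eq:main}. They allow the speed $\lambda\Lambda^{-1}\ln(1/\Lambda)$, which is slower than $\Sigma$ for every $q>1$. Their Theorems 6.3 and 6.4 assert wellposedness on a short time interval, with an unspecified finite loss.

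The logarithmic speed is the classical threshold for results which assume only such derivative bounds, see Hirosawa and Reissig \cite{HR}. When the coefficients depend on $t$ alone, the problem reduces to ordinary differential equations, and much finer information is available. We refer to Ghisi and Gobbino \cite{GG1}, to their examples of wellposedness produced by cancellations \cite{GG2}, and to Ghisi, Gobbino and Reissig \cite{GGR} for degenerate speeds. For coefficients depending on $x$, Dreher and Witt \cite{DW} give sharp estimates for finite order degeneracy without oscillations. Colombini, Del Santo and Fanelli \cite{CDF} and Chen and Reissig \cite{CR} prove upper bounds for strictly hyperbolic equations below the logarithmic threshold. The last two papers need much less smoothness than we do.

We show that the reduction to ordinary differential equations remains exact for coefficients depending on $x$, far above that threshold. For fixed $(x,\xi)$, let $v^0$ and $v^1$ solve the \emph{frozen equation}
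\begin{equation}\label{eq:frozen}
v''+\big(\Re a(t,x,\xi)-i|\Im a(t,x,\xi)|\big)v=0
\end{equation}
with Cauchy data $(1,0)$ and $(0,1)$ at $t=0$. Equation \eqref{eq:frozen} is just $v''+av=0$, or its complex conjugate, under the following condition, which holds for all real symbols:
\begin{itemize}
\item[\textbf{(P)}] for each $(x,\xi)$, the function $t\mapsto\Im a(t,x,\xi)$ does not change sign.
\end{itemize}
Under the assumptions of Section \ref{sec:form}, our results are as follows.
\begin{enumerate}
\item For $q<2$, polynomial growth of $v^0,v^1$ in $\jap x|\xi|$ implies uniform wellposedness, and $\scS$-wellposedness, on all of $[0,T]$. Under \textbf{(P)} it is equivalent to uniform wellposedness (Theorem \ref{thm:wp}).
\item In that case, the bound $|v^0|+\jap x\jap\xi|v^1|\le C(\jap x\jap\xi)^r$ implies an estimate with loss $r$ of regularity and decay. Under \textbf{(P)} the two are equivalent, for every $r$ (Theorem \ref{thm:loss}).
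\item The criterion is false for $q=2$. Without \textbf{(P)}, it is false if \eqref{eq:frozen} is replaced by $v''+av=0$ (Theorem \ref{thm:sharp}).
\item In the class of \cite{CGU}, with $c$ uniformly bounded, the criterion is an integral Levi condition on $\Im b$ (Corollary \ref{cor:CGU}). Their hypotheses do not imply it, and their Theorems 6.3 and 6.4 need a correction (Example \ref{ex:CGU}).
\end{enumerate}

The difficulty is that a frozen solution may grow by a large power of the frequency and then shrink again. The usual bounds for the lower order terms of a parametrix do not see this cancellation. We move the frequency into the complex plane, where a single solution dominates all these terms, and we bound that solution by the maximum principle. The monotonicity of the Wronskian used here is the classical one from the Weyl theory of canonical systems, see \cite{Re}. The division into zones and the factorization follow \cite{Ku,Ya}. Testing an estimate on asymptotic solutions with complex phase is the method of Lax and of Ivrii and Petkov \cite{IP}.

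The paper has the following structure. Section \ref{sec:form} contains the hypotheses and a reduction to bounded coefficients. Section \ref{sec:ode} studies the frozen equation, and Section \ref{sec:diag} the hyperbolic zone. The parametrix is built in Section \ref{sec:param}. The main results are stated and proved in Section \ref{sec:sol}, and the counterexamples in Section \ref{sec:ex}. The notation $A\lesssim B$ stands for $A\le CB$, $A\asymp B$ for a two-sided bound, and $\|\cdot\|$ for the $L^2$ norm.

\section{Formulation of the Cauchy problem}\label{sec:form}

\subsection{Shape function}
We assume that $\lambda$ is continuous and nondecreasing on $[0,T]$, positive on $(0,T]$, and that
\begin{equation}\label{eq:shape}
t\lambda(t)\le C_\iota\Lambda(t)^{1-\iota}\qquad\text{for every }\iota>0.
\end{equation}
Examples are $\lambda=1$, $t^k$ and $\exp(-t^{-k})$, with $k>0$. The shape functions of \cite{CGU} satisfy
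\begin{equation}\label{eq:shapeCGU}
\tfrac12<c_1\le\Lambda\lambda'/\lambda^2\le C_1<1.
\end{equation}
They are included, because $(\Lambda/\lambda)'\ge1-C_1$ gives $t\lambda\lesssim\Lambda$. We put $\ell(t)=\ln(e+1/\Lambda(t))$.

\subsection{Assumptions on the coefficients}
Let $\Phi(x)=\jap x$. We shall also use the following definitions with $\Phi\equiv1$. Write $a=\sum_{|\beta|\le2}a_\beta(t,x)\xi^\beta$, with $a_\beta\in C^\infty((0,T]\times\R^d)$. Assumption $\mathbf{(H}_q\mathbf{)}$ means that, for all $k,\alpha,\beta$,
\begin{align}
p&\ge c_0\lambda^2\Phi^2|\xi|^2,\qquad c_0>0,\notag\\
|\partial_t^k\partial_x^\alpha a_\beta|&\le C_{k\alpha}\lambda^2(\ell/\Lambda)^{2-|\beta|}\,\Sigma^k\,\Phi^{|\beta|-|\alpha|},\notag\\
|\partial_x^\alpha a_\beta|&\le C_\alpha\Phi^{|\beta|-|\alpha|}.\label{eq:bdd}
\end{align}
We may and do suppose $q>1$.

Condition \textbf{(A)} of \cite[Proposition 2.3]{CGU} gives the first two lines, with $\lambda\ell/\Lambda$ in place of $\Sigma$. It also gives \eqref{eq:bdd} for $p$ and $b$, since $\lambda\lesssim\Lambda^{c_1}$ by \eqref{eq:shapeCGU}. For $c$, the bound \eqref{eq:bdd} is an additional requirement, which cannot be omitted by Example \ref{ex:CGU}.

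For $t>0$ the operator is strictly hyperbolic, with propagation speed $\lesssim\lambda\Phi$. Hence the propagator $F(t,t_0):(u,u_t)(t_0)\mapsto(u,u_t)(t)$ of $Lu=0$ acts on $C_0^\infty$ for $0<t_0\le t\le T$.

\begin{defn}
The operator $L$ is \emph{tame} if, for some $C,K$ and all $(x,\xi)$,
\begin{equation}\label{eq:tame}
\sup_{0\le t\le T}\big(|v^0|+|v^1|\big)(t,x,\xi)\le C\jap{\Phi(x)\xi}^K.
\end{equation}
Problem \eqref{eq:main} is \emph{uniformly wellposed} if, for some $C,K$,
\begin{equation}\label{eq:uwp}
\|F(t,t_0)U\|\le C\sum_{|\alpha|\le K}\|\Phi^{|\alpha|}\partial^\alpha U\|,\qquad U\in C_0^\infty,\quad 0<t_0\le t\le T.
\end{equation}
\end{defn}

\begin{rem}\label{rem:graph}
Suppose that \eqref{eq:main} is $\scS$-wellposed on $[0,T_0]$, that is, uniquely solvable in $C^1([0,T_0],\scS)$ for all $\varphi,\psi\in\scS$ and $g\in C([0,T_0],\scS)$. Then \eqref{eq:uwp} holds for $t\le T_0$ and $U$ supported in any fixed ball. Indeed, for zero data and $g$ supported in that ball, the closed graph theorem gives $\|(u,u_t)(t)\|\lesssim\sup\|g\|_{H^K}$ for some $K$. Apply this to continuous approximations of $g=-1_{t>t_0}\,a(t,x,D)(\varphi+(t-t_0)\psi)$.
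\end{rem}

\subsection{Local models}
Fix a smooth map $\pi:\R^d\to\{|y|\le1/2\}$, with bounded derivatives, equal to the identity for $|y|\le1/4$. Given $x_0$, let $M=\Phi(x_0)$. The \emph{local model} at $x_0$ is the operator with symbol
\[
a(t,x_0+M\pi(y),\eta/M).
\]
For $|y|\le1/4$ it is $L$ in the coordinates $x=x_0+My$. It satisfies $\mathbf{(H}_q\mathbf{)}$ with $\Phi\equiv1$, uniformly in $x_0$. Its frozen equations are among those of $L$, so it inherits tameness and \textbf{(P)}. The weight $w=\Phi(x)\jap\xi$ becomes comparable to $\jap\eta_M=(M^2+|\eta|^2)^{1/2}$.

\emph{From here to the end of Section \ref{sec:param} we assume $\Phi\equiv1$ and $q<2$.}

\subsection{Zones and symbol classes}
Fix exponents with
\[
1-1/q<\delta<\delta_1<\delta_2<1/2,\qquad 0<\nu\le\delta,\qquad q(1-\delta)\le1-2\nu.
\]
For a large frequency $R$, define $t_R$ by $\Lambda(t_R)=R^{\delta-1}$. The \emph{pseudodifferential zone} is $[0,t_R]$, and the \emph{hyperbolic zone} is $[t_R,T]$. In the latter,
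\begin{equation}\label{eq:zone}
\frac\ell\Lambda\lesssim\Lambda^{-q}\le R^{1-2\nu},\qquad\lambda\gtrsim R^{\delta-1},\qquad\int_t^T\frac{\lambda\ell}\Lambda\lesssim\ell(t)^2\lesssim\ln^2R.
\end{equation}
Estimates are meant for large $R$, and $o(1)$ refers to $R\to\infty$. They are uniform in the times, in $(x,\xi)$, in the parameter $\mu$ introduced below, and over all local models.

We use the calculus of \cite[\S\S18.5--18.6]{Ho}, in the left quantization. For a split, slowly varying and temperate metric $g$ with Planck function $h\le1$, and admissible weights $m_1,m_2$, one has $S(m_1,g)\#S(m_2,g)\subset S(m_1m_2,g)$. The remainder after $J$ terms of the expansion gains $h^J$, and likewise for adjoints. Symbols in $S(1,g)$ give $L^2$-bounded operators. The constants depend only on seminorms and structure constants.

Write $\partial^\gamma=\partial_x^\alpha(R\partial_\xi)^\beta$. Let $S_R$ consist of the symbols supported in $R/2\le|\xi|\le2R$ with $|\partial^\gamma k|\le C_\gamma R^{\delta_2|\gamma|}$. For $k\in S_R$ and all $\sigma$ we have $\|\Op(k)f\|_{H^\sigma}\lesssim R^\sigma\|f\|$. Fix $\phi\in C_0^\infty$ with $\|\phi\|=1$, and let $|\xi_0|=R$. Since $\delta_2<1/2$, Taylor's formula gives
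\begin{equation}\label{eq:packet}
\|\Op(k)f_0-k(x_0,\xi_0)f_0\|=o(1),\qquad f_0=R^{d/4}\phi(R^{1/2}(x-x_0))e^{ix\cdot\xi_0}.
\end{equation}

\section{The frozen equation}\label{sec:ode}

\subsection{A comparison principle}

\begin{lem}\label{lem:comp}
Let $h_j$ be real, $k_j\ge0$, $-1\le\theta_j\le1$, and $\varrho,f$ complex, all bounded and measurable in $t$. Let
\begin{align*}
V_1'&=(h_1-ik_1)V_2,&V_2'&=-(h_2-ik_2+\varrho)V_1,\\
U_1'&=(h_1-i\theta_1k_1)U_2,&U_2'&=-(h_2-i\theta_2k_2)U_1+f.
\end{align*}
Then $W=\Im(\bar V_1V_2)$ satisfies $W'=k_1|V_2|^2+(k_2-\Im\varrho)|V_1|^2$. Where $W>0$, write $U=\alpha V+\beta\bar V$ and $[U]=|\alpha|+|\beta|$. Then
\[
|U_j|\le[U]\,|V_j|,\qquad[U]\le\frac{|U||V|}W,\qquad[U]'\le\frac{|V_1|}W\big(|f|+|\varrho||V_1|[U]\big)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
The formula for $W'$ and the first two bounds are immediate, since $\det(\bar V,V)=2iW$. Put $f_1=f+\varrho\alpha V_1+\bar\varrho\beta\bar V_1$. Subtracting the equations, we find
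\[
\alpha'V+\beta'\bar V=
\begin{pmatrix}
ik_1\big((1-\theta_1)\alpha V_2-(1+\theta_1)\beta\bar V_2\big)\\
f_1-ik_2\big((1-\theta_2)\alpha V_1-(1+\theta_2)\beta\bar V_1\big)
\end{pmatrix}.
\]
By Cramer's rule,
\[
2W\alpha'=-A_-\alpha+\bar B_+\beta-i\bar V_1f_1,\qquad 2W\beta'=B_-\alpha-A_+\beta+iV_1f_1.
\]
Here $A_\pm=(1\pm\theta_1)k_1|V_2|^2+(1\pm\theta_2)k_2|V_1|^2$, and $B_\pm$ is the same expression with $V_j^2$ in place of $|V_j|^2$. As $|B_\pm|\le A_\pm$, we get $W(|\alpha|+|\beta|)'\le|V_1||f_1|$.
\end{proof}

For $\mu>0$ set
\[
v_\mu=\mu^{-1}v^0+iv^1,\qquad\cN_\mu(x,\xi)=\sup_t|v_\mu(t,x,\xi)|.
\]
Take $V=(v_\mu,v_\mu')$ in the lemma, so that $W\ge1/\mu$. If $u''+(\Re a-i\theta(t)|\Im a|)u=0$ with $-1\le\theta\le1$, then
\begin{equation}\label{eq:dom}
|u^{(j)}(t)|\le\big(\mu|u(0)|+|u'(0)|\big)\,|v_\mu^{(j)}(t)|,\qquad j=0,1.
\end{equation}
In particular $\cN_\mu\asymp\sup_t(\mu^{-1}|v^0|+|v^1|)$.

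On an interval of length $h$, every vector valued function satisfies
\begin{equation}\label{eq:taylor}
\sup|u'|\le2h^{-1}\sup|u|+h\sup|u''|.
\end{equation}
Let $|\xi|\asymp R$, so that $|a|\lesssim R^2$. If $t\ge t_R$, then $\Lambda\ge\Lambda(t)/2$ on $[t-1/(\lambda(t)R),t]$, and there $|a_\beta|\lesssim\lambda(t)^2R^{2-|\beta|}$. Hence
\begin{equation}\label{eq:vprime}
|v_\mu'|\lesssim R\,\cN_\mu\ \text{ on }[0,T],\qquad|v_\mu'(t)|\lesssim\lambda(t)R\sup_{[0,t]}|v_\mu|\ \text{ for }t\ge t_R.
\end{equation}
At $t=0$ the first bound gives $\cN_\mu\gtrsim1/R$.

\subsection{Complex frequencies}
Fix $(x,\xi)$ with $R/2\le|\xi|\le2R$, and $\mu\ge R$. Choose a measurable $\mathsf s(t)\in\{\pm1\}$ with $\mathsf s\Im a=|\Im a|$. For $\zeta\in\C\setminus\{0\}$ put
\[
a^\zeta=\zeta^2p+\zeta(\Re b-i\mathsf s\Im b)\cdot\xi+\Re c-i\mathsf s\Im c,
\]
and let $V(t;\zeta)$ solve
\[
V_1'=\zeta V_2,\qquad V_2'=-\zeta^{-1}a^\zeta V_1,\qquad V(0)=(1/\mu,i).
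\]
We set $\eps=R^{-\delta_1}$ and write $V(t)=V(t;1-i\eps)$. This is a solution as in Lemma \ref{lem:comp}, with
\[
h_1=1,\quad k_1=\eps,\quad h_2=\Re a,\quad k_2=|\Im a|+\eps p,\quad|\varrho|\lesssim\eps.
\]
Finally, let $B=\min(1,\lambda^2\ell/\Lambda)$ and $\sm=1+\lambda^2R^2+RB$. Then $|\partial^\gamma a|\lesssim\sm$ for every $\gamma$.

\begin{lem}\label{lem:complex}
For $0\le t\le t_R$ the following hold.
\begin{itemize}
\item[a)] $W\gtrsim1/\mu$ and $\int_0^{t}\eps|V_1|^2/W=o(1)$.
\item[b)] If $|V(t)|\le R^K$, then $\int_0^t\sm|V_1|^2/W\le C_KR^{\delta_2}$.
\item[c)] $|V_j(t)|\lesssim\sup_{1/2\le\zeta\le3/2}|v_\mu^{(j-1)}(t,x,\zeta\xi)|+e^{-1/\eps}$ for $j=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
a) The function $\tilde W=1/\mu+\int_0^t(\eps|V_2|^2+k_2|V_1|^2)$ is increasing. The equation for $V_1$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:hardy}
|V_1|^2\lesssim(R^{-1}+t/\eps)\,\tilde W.
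\end{equation}
Thus $|W-\tilde W|\lesssim\eps\int_0^t|V_1|^2\lesssim t_R\tilde W$. Since $t_R\to0$, we have $W\asymp\tilde W$, and a) follows from \eqref{eq:hardy}.

b) The term $1$ in $\sm$ is covered by a). Let $\Lambda(t_*)=1/R$. On $[0,t_*]$ we have $\sm-1\le2R\lambda^2\ell/\Lambda$ and $\int(\sm-1)\lesssim R$. By \eqref{eq:hardy} and \eqref{eq:shape}, this interval contributes
\[
\lesssim1+\frac R\eps\int_0^{t_*}\frac{t\lambda\ell}\Lambda\,d\Lambda\lesssim\frac{R^\iota}\eps
\]
for every $\iota>0$. On $[t_*,t]$ we have $\sm-1\lesssim p\ln R$ and $\eps p|V_1|^2\le\tilde W'$. This interval therefore contributes
\[
\lesssim\eps^{-1}\ln R\,\ln\big(\tilde W(t)/\tilde W(t_*)\big).
\]
Now $\tilde W(t)\lesssim R^{2K}$. Also $\tilde W(t_*)\gtrsim\eps/R$, because $t_*\gtrsim1/R$ and $|V_2|\ge1/2$ up to a time $\asymp1/R$. Since $\delta_1<\delta_2$, b) follows.

c) We first check that $t_R\int_0^{t_R}\sm\lesssim\eps^{-2}$. By \eqref{eq:shape}, $t_R\lambda(t_R)\lesssim R^{\delta-1+\iota}$, so the term $\lambda^2R^2$ contributes $O(R^{2\delta+\iota})$. The integral of $B\le\lambda(\ell/\Lambda)^{1/2}$ over $\{\Lambda\le R^{-3}\}$ is $O(1/R)$. Over the rest of $[0,t_R]$ it is $O(\lambda(t_R)\ln^2R)$. This proves the claim.

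Gronwall's inequality for $|V_1|/(\eps t_R)+|V_2|$ now gives $|V(t;\zeta)|\le e^{C/\eps}$ on the disc $|\zeta-1|\le1/2$, where $V$ is holomorphic. On the real diameter, \eqref{eq:dom} at the point $(x,\zeta\xi)$ bounds $|V_j(t;\zeta)|$ by a constant times the right-hand side of c). In the lower half-disc, the arc has harmonic measure $O(\eps)$ at $1-i\eps$. The two-constants theorem gives c).
\end{proof}

\section{Diagonalization in the hyperbolic zone}\label{sec:diag}

Here $t_R\le t\le T$. Put
\[
R_*=R^{1-\nu},\quad\jap\xi_*=(R_*^2+|\xi|^2)^{1/2},\quad\|u\|_{\sigma,*}=\|\jap D_*^\sigma u\|,\quad\omega=R^{1-2\nu}/\jap\xi_*.
\]
Then $\jap\xi_*^{-1}\le\omega\le\min(R^{-\nu},\jap\xi_*^{-\nu})$ and $\lambda\jap\xi_*\gtrsim1$. Let $\cS^{k,n}$ be the class defined by
\[
|\partial_t^j\partial_x^\alpha\partial_\xi^\beta f|\le C_{j\alpha\beta}(\lambda\jap\xi_*)^{k+j}\omega^{n+j}\jap\xi_*^{-|\beta|}.
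\]
Under composition the indices add, and $f\#f'-ff'$ gains one unit in the second index.

Take $0\le\chi_0\in C_0^\infty$, equal to $1$ on the unit ball, and a unit vector $\xi^1$. We modify the symbol at low frequencies by setting
\[
\ft=\big(p+p(t,x,\xi^1)R_*^2\chi_0(\xi/R_*)\big)^{1/2},\qquad\tilde a=\ft^2+b\cdot\xi+c.
\]
By \eqref{eq:zone}, $\ft^{\pm1}\in\cS^{\pm1,0}$ and $\tilde a-\ft^2\in\cS^{2,1}$.

\begin{lem}\label{lem:ric}
For every $J$ there are $m_\pm\in\pm i\ft+\cS^{1,1}$ and $m^\sharp\in(2i\ft)^{-1}+\cS^{-1,1}$ such that
\[
d_\pm:=\partial_tm_\pm+m_\pm\#m_\pm+\tilde a\in\cS^{2,J},
\]
and $m^\sharp$ is a two-sided $\#$-inverse of $m_+-m_-$ modulo $\cS^{0,J}$.
\end{lem}

\begin{proof}
For $m_\pm=\pm i\ft$ the defect lies in $\cS^{2,1}$. If $d_\pm\in\cS^{2,n}$ with $n\ge1$, subtract $d_\pm/(\pm2i\ft)\in\cS^{1,n}$ from $m_\pm$. The new defect lies in $\cS^{2,n+1}$. The symbol $m^\sharp$ is given by a finite Neumann series.
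\end{proof}

The growth in this zone is governed by
\[
\Theta^\natural(t_1,t_0)=\int_{t_0}^{t_1}\frac{|\Im b\cdot\xi|}{2\sqrt p}\,dt,\qquad\Theta(t_1,t_0)=\int_{t_0}^{t_1}\vartheta\,dt,\quad\vartheta=-\frac{\Im b\cdot\xi}{2\ft}.
\]
Note that $|\Theta|\le\Theta^\natural$, and that $\Theta^\natural$ is homogeneous of degree zero in $\xi$.

\begin{lem}\label{lem:odehyp}
Let $|\xi|\asymp R$ and $\cE=\lambda^{1/2}\big(|v_\mu|+|v_\mu'|/(\lambda R)\big)$. Then
\[
\cE(t_1)\asymp e^{\Theta^\natural(t_1,t_0)}\cE(t_0),\qquad t_R\le t_0\le t_1\le T.
\]
\end{lem}

\begin{proof}
The iteration of Lemma \ref{lem:ric}, with the pointwise product, gives $m=i\sqrt p\,(1+O(R^{-\nu}))$ with
\[
|m'|\lesssim R^{-\nu}p,\qquad m'+m^2+p+\Re b\cdot\xi=O(1).
\]
Let $v=v_\mu$, $m_2=\Im m$, $\gamma=|\Im b\cdot\xi|/(2m_2)$, and
\[
Z_+=m_2^{-1/2}(v'-\bar mv),\qquad Z_-=m_2^{-1/2}(v'-mv).
\]
Then $|Z|\asymp R^{1/2}\cE$. Since $c$ is bounded and $m_2\gtrsim R^\delta$,
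\[
Z_\pm'=\pm im_2Z_\pm+\gamma(Z_+-Z_-)+O(R^{-\delta})|Z|.
\]
The Lipschitz function $\kappa=i\gamma/(2m_2)$ is $O(R^{-\nu})$, and $|\kappa'|+|\kappa|\gamma\lesssim R^{-\nu}\lambda\ell/\Lambda$. So $\tilde Z_\pm=Z_\pm+\kappa Z_\mp$ satisfy
\[
\tilde Z_\pm'=\pm(im_2+\gamma)\tilde Z_\pm+O(R^{-\delta}+R^{-\nu}\lambda\ell/\Lambda)|\tilde Z|.
\]
By \eqref{eq:zone}, the error coefficient has integral $o(1)$, and $\int\gamma=\Theta^\natural+o(1)$. Hence $\tilde Z(t_1)$ differs from the solution of the diagonal system by $o(e^{\Theta^\natural})|\tilde Z(t_0)|$. This gives the upper bound. The lower bound follows because $|Z_+|^2-|Z_-|^2=4\Im(\bar vv')>0$.
\end{proof}

For $\mu=R$ we have $\cE^2\ge\Im(\bar v_\mu v_\mu')/R\ge R^{-2}$. Therefore every tame operator satisfies
\begin{equation}\label{eq:thetalog}
\Theta^\natural(T,t_R)\lesssim\ln R.
\end{equation}

\begin{prop}\label{prop:hyp}
Assume \eqref{eq:thetalog}, and let $\cM_\pm=\Op(m_\pm)$ with $J$ large. For each $\sigma$, the solutions of $\partial_tu=\cM_\pm u$ satisfy
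\[
\lambda(t_1)^{1/2}\|u(t_1)\|_{\sigma,*}\asymp\lambda(t_0)^{1/2}\|\Op(e^{\pm\Theta(t_1,t_0)})u(t_0)\|_{\sigma,*},\qquad t_R\le t_0\le t_1\le T.
\]
\end{prop}

\begin{proof}
For fixed $R$, the operator $\cM_\pm+\cM_\pm^*$ has order zero, so the equation is solvable in $H^\infty$. We treat $\cM=\cM_+$. For $\cM_-$, reverse the signs of $\vartheta$ and of the operator $Y$ below.

Fix $t_1$, and let $E=e^{\Theta(t_1,t)}$ and $g_t=\ell(t)^4(dx^2+\jap\xi_*^{-2}d\xi^2)$. By \eqref{eq:zone}, $E$ is $g_t$-continuous and $E^{\pm1}\in S(E^{\pm1},g_t)$. The Planck function of $g_t$ is $\ell^4/\jap\xi_*\le R^{-1/3}$. Thus two points at $g_t$-distance $\gtrsim1$ are at dual distance $\gtrsim R^{1/3}$. As $R^{-C}\le E\le R^C$, the weight $E$ is uniformly temperate.

Let $\Psi=\jap D_*^{\sigma-1/2}\Op(E)$ and $\Psi^\sharp=\Op(E^{-1})\jap D_*^{1/2-\sigma}$. Both products of these operators equal $I+o(1)$, so $\Psi^{-1}=\Psi^\sharp(I+o(1))$. The symbol of $\Psi'+\Op(\vartheta)\Psi+[\Psi,\cM]$ lies in $S(\lambda\ell^4\jap\xi_*^{\sigma-1/2}E,g_t)$. Hence $z=\Psi u$ solves
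\[
z'=(\cM-\Op(\vartheta))z+Qz,\qquad\|Qz\|_{1/2,*}\lesssim\lambda\ell^4\|z\|_{1/2,*}.
\]
Let $Y=\Im\cM=(\cM-\cM^*)/2i$. Its symbol lies in $\ft+\cS^{1,1}$, so $(Yz,z)\asymp\lambda\|z\|_{1/2,*}^2$. Lemma \ref{lem:ric} gives
\[
Y'+Y\cM+\cM^*Y=-\Im\Op(\tilde a-d_+).
\]
By \eqref{eq:bdd}, the symbol of the right-hand side is $2\ft\vartheta$ plus a symbol of weight $\lambda\jap\xi_*$. The term $2\ft\vartheta$ cancels the principal part of $-2\Re(Y\Op(\vartheta)z,z)$. We obtain
\[
\Big|\frac d{dt}(Yz,z)\Big|\lesssim\Big(1+\lambda\ell^4+R^{-\nu}\frac{\lambda\ell}\Lambda\Big)(Yz,z).
\]
The factor has bounded integral, and $E=1$ at $t=t_1$. The claim follows.
\end{proof}

\section{The parametrix}\label{sec:param}

\subsection{Construction of the amplitudes}
We have
\[
e^{-ix\cdot\xi}L(e^{ix\cdot\xi}k)=k''+ak+Pk,\qquad P=\nabla_\xi a\cdot D_x+p(t,x,D_x).
\]
Given $t_0\in[0,t_R]$ and $U^0\in\C^2$, define amplitudes $e_j(t,x,\xi)$ by
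\begin{equation}\label{eq:transport}
e_0''+ae_0=0,\qquad e_j''+ae_j=-Pe_{j-1}\quad(j\ge1).
\end{equation}
The Cauchy data at $t_0$ are $U^0$ for $j=0$, and zero for $j\ge1$.

\begin{lem}\label{lem:ampl}
Let $V$ be as in Lemma \ref{lem:complex}, at the point $(x,\xi)$. Let $t_0\le t\le t_R$ and $|V(t)|\le R^K$. Then, at that point,
\[
|\partial_t^{\,l}\partial^\gamma e_j(t)|\le C_{Kj\gamma}R^{\delta_2|\gamma|-(1-2\delta_2)j}\,[U^0](t_0)\,|V_{l+1}(t)|,\qquad l=0,1.
\]
\end{lem}

\begin{proof}
The vector $U=(\partial^\gamma e_j,\partial_t\partial^\gamma e_j)$ solves the system of Lemma \ref{lem:comp}, with $\theta_1=0$, $\theta_2=-\Im a/k_2$ and
\[
|f|\lesssim\sm\Big(\sum_{|\gamma'|<|\gamma|}|\partial^{\gamma'}e_j|+\sum_{n=1}^2R^{-n}\sum_{|\gamma'|\le|\gamma|+n}|\partial^{\gamma'}e_{j-1}|\Big),
\]
where $e_{-1}=0$. By Lemmas \ref{lem:comp} and \ref{lem:complex}, a bound $|f|\le N\sm|V_1|$ implies $[U]\lesssim[U](t_0)+NR^{\delta_2}$ on $[t_0,t]$. The claim follows by induction on $j$ and, for each $j$, on $|\gamma|$.
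\end{proof}

\subsection{Estimates for the propagator}

\begin{prop}\label{prop:local}
Let $L$ be tame.
\begin{itemize}
\item[a)] There is $K_1$ such that, for every $\sigma$, $F(t,t_0):H^{\sigma+K_1}\to H^\sigma$ is bounded uniformly in $0<t_0\le t\le T$. It has a strong limit $F(t,0)$ as $t_0\to0$.
\end{itemize}
Let $\mu\ge R$, $G=\sup\{\cN_\mu(x,\xi):x\in\R^d,\ R/4\le|\xi|\le3R\}$ and $(u,u_t)=F(t,0)(\varphi,\psi)$.
\begin{itemize}
\item[b)] If $\varphi,\psi$ have spectrum in $2R/3\le|\xi|\le3R/2$, then for every $\sigma$
\[
\|u(t)\|_{H^\sigma}+\|u_t(t)\|_{H^{\sigma-1}}\lesssim R^\sigma G\,(\mu\|\varphi\|+\|\psi\|).
\]
\item[c)] Assume \textbf{(P)}, and let $f_0$ be as in \eqref{eq:packet}. Let $\Pi_A$ be the spectral projection on $R/A\le|\xi|\le AR$, with $A\ge2$. For one of the data $(\varphi,\psi)=(f_0/\mu,\pm if_0)$ and all $R\ge R(A)$,
\[
\cN_\mu(x_0,\xi_0)\le CA^3\sup_t\|\Pi_Au(t)\|+CG/A,
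\]
with $C$ independent of $A$.
\end{itemize}
\end{prop}

\begin{proof}
We call a term \emph{negligible} if its $H^N$ norm is $O(R^{-N})$ times the norm of the data, where $N$ can be prescribed by taking enough terms in the expansions.

\emph{Construction.} It suffices to treat data $U^0f$ at a time $t_0\ge0$, where $U^0\in\C^2$ and $f$ has spectrum as in b). Let $\chi_R=\chi(\xi/R)\in S_R$ equal $1$ on that shell. For $t_0\le t\le t_R$ put
\[
\tilde u=\Op(e)f,\qquad e=\chi_R\sum_{j<J}e_j.
\]
By tameness, \eqref{eq:vprime} and Lemma \ref{lem:complex}\,c), $|V|\le R^C$ for all $\mu\ge R$. Taking $\mu=R$, we also get $[U^0](t_0)\le R^C|U^0|$. Lemma \ref{lem:ampl} shows that $e$ and $\partial_te$ lie in $R^CS_R$, and that $L\tilde u=\Op(\chi_RPe_{J-1})f$ is negligible.

At $t'=\max(t_0,t_R)$ set
\begin{equation}\label{eq:split}
u_+=\Op(m^\sharp)(\tilde u_t-\cM_-\tilde u),\qquad u_-=\tilde u-u_+,
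\end{equation}
and solve $\partial_tu_\pm=\cM_\pm u_\pm$ on $[t',T]$. Proposition \ref{prop:hyp} gives $\|u_\pm\|_{\sigma,*}\lesssim R^{\sigma+C}\|U^0f\|$, with $C$ independent of $\sigma$ and $J$. Taking $\sigma$ very negative shows that the part of $u_\pm$ with frequencies $\lesssim R_*$ is negligible. So the modification of $a$ is harmless, and $Lu_\pm$ is negligible by Lemma \ref{lem:ric}.

We continue $\tilde u$ as $u_++u_-+(t-t')f_1$, where the negligible function $f_1$ is chosen to make $\tilde u_t$ continuous. Then \eqref{eq:split} holds on all of $[t',T]$, up to negligible terms.

a) Sum these approximate solutions over dyadic $R$, using $\varphi+(t-t_0)\psi$ for the bounded frequencies. We obtain operators $\tilde F(t,t_0):H^{\sigma+K_1}\to H^\sigma$, with $\tilde F(t_0,t_0)=I$ and $K_1$ independent of $\sigma$. They solve the first order system for $(u,u_t)$ up to an error $Q(t,t_0)$, which is uniformly bounded on $H^{\sigma+K_1}$. For $t_0>0$,
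\[
F(t,t_0)=\tilde F(t,t_0)-\int_{t_0}^tF(t,\tau)Q(\tau,t_0)\,d\tau.
\]
Gronwall's inequality in $t_0$ gives the bound. By \eqref{eq:bdd}, $\partial_{t_0}F$ is then bounded with two more derivatives lost, so the limit exists. Duhamel's formula now shows that $u-\tilde u$ is negligible.

b) Let $t_0=0$ and $\mu|U_1^0|+|U^0_2|\le2$, and use the solution $V$ with the given $\mu$. Then $[U^0](0)\le2$. Negligible terms can be discarded, as $G\gtrsim1/R$. For $t\le t_R$, Lemmas \ref{lem:ampl} and \ref{lem:complex}\,c) give
\begin{equation}\label{eq:symin}
e\in G\,S_R,\qquad e-\chi_Re_0\in o(G)\,S_R.
\end{equation}

Let $t_1\ge t_R$, and write $u_\pm(t_R)=\Op(k_\pm^0)f$ according to \eqref{eq:split}. By Proposition \ref{prop:hyp}, $\|u_\pm(t_1)\|_{\sigma,*}\asymp\|\Op(k_\pm)f\|_{\sigma,*}$, where
\[
k_\pm=\varsigma\,e^{\pm\Theta(t_1,t_R)}\#k_\pm^0,\qquad\varsigma=(\lambda(t_R)/\lambda(t_1))^{1/2}.
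\]
Use in turn Lemma \ref{lem:complex}\,c), the homogeneity of $\Theta^\natural$, Lemma \ref{lem:odehyp} and \eqref{eq:vprime}. At every point we find
\begin{equation}\label{eq:key}
\varsigma\,e^{\Theta^\natural(t_1,t_R)}\Big(|V_1|+\frac{|V_2|}{\lambda R}\Big)(t_R)\lesssim\sup_{1/2\le\zeta\le3/2}\frac{\cE(t_1,x,\zeta\xi)}{\lambda(t_1)^{1/2}}+\frac1R\lesssim G.
\end{equation}
All the factors of $k_\pm$ are polynomially bounded in $R$. We may therefore expand the compositions until the remainder is negligible. Each term of the expansion is a product of derivatives taken at a single point, and is estimated by Lemma \ref{lem:ampl} and \eqref{eq:key}. Every term but the principal one gains a power of $R$. Thus $k_\pm\in G\,S_R$ and
\begin{equation}\label{eq:symout}
k_\pm-\frac\varsigma2\,e^{\pm\Theta(t_1,t_R)}\chi_R\Big(e_0\pm\frac{e_0'}{i\sqrt p}\Big)(t_R)\in o(G)\,S_R.
\end{equation}
This proves the bound for $u$. The bound for $u_t$ follows from the equation and \eqref{eq:taylor} with $h=1/R$.

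c) Suppose $\Im a(\cdot,x_0,\xi_0)\le0$ and take $U^0=(1/\mu,i)$, so that $e_0=v_\mu$ at $(x_0,\xi_0)$. In the other case take $U^0=(1/\mu,-i)$, so that $e_0=\bar v_\mu$, and exchange the two modes. Up to a negligible term, $f_0$ has spectrum as in b). Let $|v_\mu(t_1)|=\cN_\mu(x_0,\xi_0)$.

If $t_1\le t_R$, then \eqref{eq:symin} and \eqref{eq:packet} give $\|u(t_1)\|\ge\cN_\mu-o(G)$. By b) with $\sigma=\pm1$, we have $\|(I-\Pi_A)u\|\lesssim G/A$, and the claim follows.

Let $t_1>t_R$. At $(x_0,\xi_0)$ we have $\Im b\cdot\xi_0\le|c|\lesssim1$, so $\Theta=\Theta^\natural+O(1)$. Since $\Im(\bar v_\mu v_\mu')>0$,
\[
|v_\mu+v_\mu'/(i\sqrt p)|^2\ge|v_\mu|^2+|v_\mu'|^2/p.
\]
Now \eqref{eq:symout}, \eqref{eq:packet}, Lemma \ref{lem:odehyp} and \eqref{eq:split} give, at time $t_1$,
\[
\cN_\mu\lesssim\|u_+\|+o(G)\lesssim\|u\|+\lambda^{-1}\|u_t\|_{-1,*}+o(G).
\]
Since $\|u_\pm\|_{\sigma,*}\lesssim R^\sigma G$, we have $\|u_t\|_{\sigma-1,*}\lesssim\lambda R^\sigma G$. Taking $\sigma=\pm1$, we may insert $\Pi_A$ in both norms at the cost $O(G/A)$. Finally apply \eqref{eq:taylor} to $\Pi_Au$ on $[t_1-h,t_1]$, with $h=1/(A^2\lambda(t_1)R)$. On that interval $\|u_{tt}\|\lesssim\lambda(t_1)^2R^2G$, so
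\[
\lambda^{-1}\|\Pi_Au_t\|_{-1,*}\le\frac A{\lambda R}\|\Pi_Au_t\|\lesssim A^3\sup_t\|\Pi_Au\|+G/A.\qedhere
\]
\end{proof}

\section{Solution of the Cauchy problem}\label{sec:sol}

We return to $\Phi=\jap x$. Choose points $x_j$, with $M_j=\jap{x_j}$, such that the balls $|x-x_j|\le M_j/2$ have bounded overlap and the balls $|x-x_j|\le M_j/32$ cover $\R^d$. Let $\chi_j$ be a partition of unity, supported in $|x-x_j|\le M_j/16$ and uniformly smooth in $y=(x-x_j)/M_j$. Define $X^{s,\sigma,\gamma}$ by
\[
\|u\|^2_{X^{s,\sigma,\gamma}}=\sum_jM_j^{2(s-\sigma)+d}\big\|\jap{D_y}_{M_j}^\sigma\jap{D_y}^\gamma(\chi_ju)\big\|^2_{L^2(dy)}.
\]
Then $X^{s,\sigma,0}=H^{s,\sigma}$. For $\gamma\ge0$ we have $H^{s+\gamma,\sigma+\gamma}\subset X^{s,\sigma,\gamma}$ and $X^{s,\sigma,-\gamma}\subset H^{s-\gamma,\sigma-\gamma}$. Two observations transfer estimates from the local models to these spaces.

\emph{Summation over frequencies.} Suppose that $\|Sf\|_{H^\sigma}\le C_\sigma R^\sigma\kappa(R)\|f\|$ for all $\sigma$, whenever $f$ has spectrum in the dyadic shell $\jap\eta\asymp R$. The block of $S$ from the shell $R$ to the shell $R'$ then has norm at most $C_N\kappa(R)(R/R'+R'/R)^{-N}$. By Schur's test, $\|k(D)Sf\|\lesssim\|(k\kappa)(D)f\|$ for every weight $k=\jap\eta_M^\sigma\jap\eta^\gamma$, uniformly in $M$.

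\emph{Summation over balls.} Choose $T_0$ so small that, in every local model, solutions with data in $|y|\le1/16$ stay in $|y|\le1/4$ for $t\le T_0$. These are solutions of $Lu=0$. Cutoffs, and changes of coordinates between neighbouring balls, are uniformly bounded in the local norms. So the local estimates on $[0,T_0]$ add up in $\ell^2$. On $[T_0,T]$ the local models are uniformly strictly hyperbolic. The same argument, in finitely many steps, shows that there the propagator preserves $X^{s,\sigma,\gamma}\times X^{s,\sigma,\gamma-1}$.

\begin{thm}[Criterion for wellposedness]\label{thm:wp}
Assume $\mathbf{(H}_q\mathbf{)}$ with $q<2$.
\begin{itemize}
\item[a)] Let $L$ be tame. There is $K_1$ such that $F(t,t_0):X^{s,\sigma,\gamma+K_1}\to X^{s,\sigma,\gamma}$ is uniformly bounded for $0\le t_0\le t\le T$, for all $s,\sigma,\gamma$. In particular, \eqref{eq:main} is uniformly wellposed. On the whole of $[0,T]$ it is wellposed in $\scS$ and, with finite loss, in the scale $H^{s,\sigma}$.
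\item[b)] Assume \textbf{(P)}. If \eqref{eq:main} is uniformly wellposed, then $L$ is tame. If it is $\scS$-wellposed on some interval $[0,T_0]$, then \eqref{eq:tame} holds for $x$ in each compact set, with $C,K$ depending on the set.
\end{itemize}
\end{thm}

\begin{proof}
a) The bound follows from Proposition \ref{prop:local}\,a) and the two observations. Duhamel's formula gives existence. A solution with zero data and source satisfies $U(t)=F(t,t_0)U(t_0)$ for $t_0>0$. Letting $t_0\to0$ gives uniqueness.

b) Assume \eqref{eq:uwp}. Fix $(x_0,\xi_0)$, pass to the local model at $x_0$, and put $\eta_0=M\xi_0$. We may assume that $R=|\eta_0|$ is large. We may also assume $\Im a(\cdot,0,\eta_0)\le0$, after replacing $L$ by its complex conjugate and $\xi_0$ by $-\xi_0$ if necessary.

\emph{The pseudodifferential zone.} Let $V$ be the solution of Lemma \ref{lem:complex} at $(0,\eta_0)$, with $\mu=R$ and $\mathsf s\equiv-1$. Thus $a^\zeta=a(t,0,\zeta\eta_0)$, where $\zeta=1-i\eps$. Let $[0,t_1]\subset[0,t_R]$ be the largest interval on which $|V|\le R^{K+1}$. Put $\rho=1/(\eps R)=R^{\delta_1-1}$.

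Solve \eqref{eq:transport} at the points $(y,\zeta\eta_0)$, $|y|\le3\rho$, with $t_0=0$ and $U^0=(1/R,i\zeta)$. Apply Lemma \ref{lem:comp} to $U=(\partial_y^\alpha e_j,\zeta^{-1}\partial_t\partial_y^\alpha e_j)$, with this fixed $V$ and $\theta_1=\theta_2=1$. Compared with Lemma \ref{lem:ampl}, the source contains an extra term $O(\eps+\rho\sm)|U_1|$. By Lemma \ref{lem:complex},
\[
\int_0^{t_1}(\eps+\rho\sm)|V_1|^2/W\lesssim o(1)+R^{\delta_1+\delta_2-1}=o(1).
\]
So the estimates of Lemma \ref{lem:ampl} remain true, and $[U-V]=o(1)$ when $j=|\alpha|=0$.

Let $\tilde u=e^{i\zeta\eta_0\cdot y}\sum_{j<J}e_j$. For $|y|\le3\rho$ the exponential has modulus $\asymp1$. Hence, on that ball and for $t\le t_1$,
\[
|\tilde u|\asymp|V_1|,\qquad|\tilde u_t|\asymp|V_2|,\qquad|\partial_y^\alpha L\tilde u|\lesssim1\quad(|\alpha|\le K),
\]
provided that $J$ is large. Let $\chi$ be a cutoff at scale $\rho$, equal to $1$ for $|y|\le2\rho$ and supported in $|y|\le3\rho$. Apply Duhamel's formula to $\chi\tilde u$ from a time $t_0$, use \eqref{eq:uwp}, and let $t_0\to0$. The source $[L,\chi]\tilde u$ does not influence $|y|\le\rho$, because $\Lambda(t_R)=o(\rho)$. We obtain
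\[
\rho^{d/2}|V(t)|\lesssim\rho^{d/2}R^K,\qquad t\le t_1.
\]
For large $R$ this forces $t_1=t_R$. By Lemma \ref{lem:comp}, $|v_R|+|v_R'|\lesssim|V|\lesssim R^K$ on $[0,t_R]$.

\emph{The hyperbolic zone.} Choose $\delta_0\in(1-1/q,\delta)$, and use Lemma \ref{lem:odehyp} with $\delta_0$ in place of $\delta$. As $\cE\ge1/R$, the increment of $\Theta^\natural$ over $\{R^{\delta_0-1}\le\Lambda\le R^{\delta-1}\}$ is $O(\ln R)$. By homogeneity this holds for all large $R$ and all $(x,\xi)$. Let $\beta=(1-\delta)/(1-\delta_0)<1$. The intervals belonging to $R^\beta,R^{\beta^2},\dots$ are adjacent and start at $t_R$. Summing a geometric series gives \eqref{eq:thetalog}. Lemma \ref{lem:odehyp} now yields \eqref{eq:tame}.

The argument used \eqref{eq:uwp} only near $x_0$ and for small times. The last assertion therefore follows from Remark \ref{rem:graph}.
\end{proof}

\begin{thm}[Exact loss of regularity and decay]\label{thm:loss}
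Assume $\mathbf{(H}_q\mathbf{)}$ with $q<2$, and let $L$ be tame. Let $r\in\R$ and $w=\jap x\jap\xi$. If
\begin{equation}\label{eq:odeloss}
\sup_{0\le t\le T}\big(|v^0|+w|v^1|\big)\le Cw^r\qquad\text{on }\R^{2d},
\end{equation}
then, for all $s,\sigma\in\R$, the solution of \eqref{eq:main} with $g=0$ satisfies
\begin{multline}\label{eq:pdeloss}
\|u\|_{C([0,T],H^{s-r,\sigma-r})}+\|u_t\|_{C([0,T],H^{s-r-1,\sigma-r-1})}\\
\le C_{s\sigma}\big(\|\varphi\|_{H^{s,\sigma}}+\|\psi\|_{H^{s-1,\sigma-1}}\big).
\end{multline}
Conversely, under \textbf{(P)}, the estimate \eqref{eq:pdeloss} for one pair $(s,\sigma)$ implies \eqref{eq:odeloss}.
\end{thm}

\begin{proof}
Condition \eqref{eq:odeloss} says that $\cN_w\lesssim w^{r-1}$. Taking $\xi=0$ shows that it forces $r\ge1$. In a local model, apply Proposition \ref{prop:local}\,b) with $\mu=\jap R_M$. Then $G\lesssim\mu^{r-1}$, so
\[
\|u\|_{H^\sigma}+\|u_t\|_{H^{\sigma-1}}\lesssim R^\sigma\big(\mu^r\|\varphi\|+\mu^{r-1}\|\psi\|\big).
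\]
For bounded frequencies this follows from part a) of that proposition and $r\ge1$. Summing over frequencies and balls, we bound $(u,u_t)$ in $X^{s-r,\sigma-r,0}\times X^{s-r,\sigma-r,-1}$. This gives \eqref{eq:pdeloss}. Continuity in time follows from the density of $\scS$.

For the converse, note first that in every local model \eqref{eq:pdeloss} gives
\begin{equation}\label{eq:locloss}
\|\jap D_M^{\sigma-r}u(t)\|\lesssim\|\jap D_M^\sigma\varphi\|+\|\jap D_M^{\sigma-1}\psi\|
\end{equation}
for $t\le T_0$ and data supported in $|y|\le1/16$. Take $\varphi=0$ and a fixed $\psi\ne0$ in $C_0^\infty$. By Proposition \ref{prop:local}\,a), $u=t\psi+O(t^2)$ in each $H^N$, uniformly in $M$. Fixing a small $t$ and letting $M\to\infty$ gives $r\ge1$. Hence, by tameness,
\[
Q(R):=\sup\{w^{1-r}\cN_w(x,\xi):\jap x|\xi|\le R\}\lesssim R^K,\qquad R\ge1.
\]

Let $R=\jap{x_0}|\xi_0|$ be large and $\mu=w(x_0,\xi_0)$. By Lemma \ref{lem:odehyp} and \eqref{eq:vprime}, replacing $T$ by $T_0$ changes $\cN_\mu(x_0,\xi_0)$ by a bounded factor. Apply Proposition \ref{prop:local}\,c) on $[0,T_0]$ to the local model at $x_0$. We have $G\lesssim\mu^{r-1}Q(5R)$, and \eqref{eq:locloss} gives $\|\Pi_Au\|\le C_A\mu^{r-1}$. Consequently
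\[
Q(R)\le C_A+CA^{-1}Q(5R),\qquad R\ge1.
\]
Choose $A>2C5^K$ and iterate. It follows that $Q$ is bounded, which is \eqref{eq:odeloss}.
\end{proof}

\begin{rem}
(1) With $\Phi\equiv1$, the same proofs give both theorems for bounded coefficients, with $H^\sigma$, $H^\infty$ and $\jap\xi$ in place of $H^{s,\sigma}$, $\scS$ and $w$. The restriction $r\ge1$ then disappears.

(2) One may add to $L$ a term $b^0\cdot D$ with $|\partial_t^k\partial_x^\alpha b^0|\lesssim\lambda^2\Sigma^k\Phi^{1-|\alpha|}$, and leave it out of \eqref{eq:frozen} and \textbf{(P)}. Indeed, in \eqref{eq:transport} we add $b^0\cdot(\xi+D_x)$ to $P$, which keeps the bound for $f$ in Lemma \ref{lem:ampl}. In Proposition \ref{prop:hyp} the term joins the error of weight $\lambda\jap\xi_*$. So both equivalences hold for operators with real principal part in divergence form and no other terms.
\end{rem}

\begin{cor}\label{cor:CGU}
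Let $\lambda$ and $L$ satisfy the hypotheses of \cite[Theorem 6.3]{CGU}, and let $c$ satisfy \eqref{eq:bdd}. Then $L$ is tame if and only if
\begin{equation}\label{eq:levi}
\int_t^T\frac{|\Im b(t',x)\cdot\xi|}{\sqrt{p(t',x,\xi)}}\,dt'\le C\ell(t)\qquad\text{for all }t>0,\ x,\ \xi\ne0.
\end{equation}
In that case the conclusions of \cite[Theorems 6.3 and 6.4]{CGU} hold on all of $[0,T]$ and for all real $s,\sigma$. Under \textbf{(P)}, condition \eqref{eq:levi} is necessary for uniform wellposedness; when it holds, the admissible losses for $g=0$ are exactly the $r$ satisfying \eqref{eq:odeloss}.
\end{cor}

\begin{proof}
Tameness gives \eqref{eq:thetalog}, which is \eqref{eq:levi}. Conversely, assume \eqref{eq:levi} and work in a local model with $|\xi|=R$ large. Let $\Lambda(t')R=N\ln R$, for a large constant $N$.

By \eqref{eq:shapeCGU}, $k=(1+\lambda^2\Lambda^{-1}R\ln R)^{1/2}$ is nondecreasing. On $[0,t']$ we have $|a|\lesssim k^2+RB\,1_{\Lambda\le R^{-3}}$, and the last term has bounded integral. As $\int_0^{t'}k\lesssim\ln R$, the quantity $k|v|+|v'|$ grows there by at most a power of $R$.

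On $[t',T]$ put $z=(p+\Re b\cdot\xi)^{1/2}\asymp\lambda R$. We use Tarama's energy \cite{Ta},
\[
z|v|^2+z^{-1}\big|v'+z'v/(2z)\big|^2.
\]
Its logarithmic derivative is $\lesssim\big((\lambda\ell/\Lambda)^2+|\Im b\cdot\xi|\big)/z$. The integral of this is $\lesssim\ln^2R/(R\Lambda(t'))+\ell(t')\lesssim\ln R$. So $L$ is tame.

The other claims follow from Theorems \ref{thm:wp} and \ref{thm:loss}. Continuity of $u_{tt}$ follows from the equation, since the coefficients in \cite{CGU} are continuous up to $t=0$.
\end{proof}

\begin{exmp}\label{ex:CGU}
Neither of the two added hypotheses can be omitted. Let $d=1$, $\lambda=t^2$, $p=t^4\jap x^2\xi^2$, and let $T$ be small.

Take $b=it\ln(1/t)\jap x$ and $c=0$. Condition \textbf{(A)} of \cite{CGU} and \textbf{(P)} hold, but $\Theta^\natural(T,t)=\frac14\ln^2t+O(1)$ at every point. By Lemma \ref{lem:odehyp} and Theorem \ref{thm:wp}\,b), the problem is not $\scS$-wellposed on any interval $[0,T_0]$.

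Next take $b=0$ and $c=-t^{-2}\sum_{n\ge1}\chi(x/x_n)\theta(te^{2x_n})$, where $x_n=4^n$. Here $\chi\in C_0^\infty(1/2,2)$ equals $1$ near $1$, and the smooth function $\theta\ge0$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $c$ is continuous and \textbf{(A)} holds. Let $\varphi=\sum e^{-x_n}\chi(x/x_n)\in\scS$ and $\psi=0$. By finite propagation speed, $u(\cdot,x_n)$ solves $u''+cu=0$. Convexity gives $u(t,x_n)\gtrsim te^{x_n}$, so $u(t)\notin\scS$ for $t>0$.
\end{exmp}

\section{Optimality of the hypotheses}\label{sec:ex}

\begin{thm}\label{thm:sharp}
Let $d=1$ and $\lambda=t^2$. Each of the following classes contains an operator for which \eqref{eq:main} is neither uniformly wellposed nor $\scS$-wellposed on any interval $[0,T_0]$:
\begin{itemize}
\item[a)] tame operators with $b=c=0$ which satisfy $\mathbf{(H}_2\mathbf{)}$;
\item[b)] operators which satisfy $\mathbf{(H}_q\mathbf{)}$ for every $q>1$, and for which the fundamental solutions of $v''+av=0$ satisfy \eqref{eq:tame}.
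\end{itemize}
\end{thm}

We shall violate \eqref{eq:uwp} at arbitrarily small times, with data supported in a fixed ball. This suffices by Remark \ref{rem:graph}.

Let $\Phi_1\asymp\jap x$ be a symbol of order one, equal to $1$ for $|x|\le10$, and put $\rho=\Phi_1(x)\xi$. We use intervals $[t_j,2t_j]$ with $t_{j+1}\le t_j/8$. Choose a smooth nondecreasing $\tilde\lambda\asymp t^2$, with $|\tilde\lambda^{(k)}|\lesssim t^{2-k}$, equal to $t_j^2$ on $[t_j,2t_j]$. Outside these intervals we let $a=\tilde\lambda^2\rho^2$. Inside one of them we use the time $\tau=t_j^2(t-t_j)\in[0,h]$, where $h=t_j^3\asymp\Lambda$, and we prescribe $\hat a=a/\tilde\lambda^2$. Under $\mathbf{(H}_q\mathbf{)}$, each $\tau$-derivative may cost $h^{-q}$.

\begin{proof}[Proof of a)]
We use $n$ parametric resonances, in the manner of \cite{CDS}, tuned to $n$ different frequencies. A frozen solution meets at most one of them, while a wave packet is steered through all of them. Consider the $n$-th interval, with $h$ very small depending on $n$. Put
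\[
l=\ln(1/h),\qquad H=h/l^2,\qquad\Omega=l^6/h^2,\qquad\hat a=\gamma(\tau,x)^2\rho^2.
\]

\emph{The amplifier.} Fix $0\le\chi\in C_0^\infty(0,1)$ with integral $1$, and let $f(\theta)=lH^{-1}\chi(\theta/H)$. Set
\[
\gamma=\exp\big(-2\Omega^{-1}f(\theta)\sin2\Omega\theta\big),\qquad d\theta=\gamma\,d\tau,\quad0\le\theta\le H.
\]
Then $|\partial_\tau^k(\gamma-1)|\lesssim h\Omega^k\lesssim h^{-2k}$. The functions $Z_\pm=\gamma^{-1/2}v_\tau\pm i\rho\gamma^{1/2}v$ satisfy
\[
\partial_\theta Z_\pm=\pm i\rho Z_\pm+\big(2f\cos2\Omega\theta+\Omega^{-1}f'\sin2\Omega\theta\big)Z_\mp.
\]
The transfer matrix $\cT(\rho)$ is entire, of exponential type at most $H$. For real $\rho$ it lies in $SU(1,1)$ and has norm at most $e^{3l}$.

In the variables $e^{\mp i\rho\theta}Z_\pm$, the coefficients are sums of terms $fe^{i\kappa\theta}$, with $\kappa=\pm2\Omega\pm2\rho$, and of a term with $L^1$ norm $o(1)$. A term with $|\kappa|\ge l^3/H$ is removed by a substitution $I+O(f/|\kappa|)$. The error has $L^1$ norm $\lesssim\int(|f'|+f^2)/|\kappa|=o(1)$. Therefore $\|\cT(\rho)\|\le2$ if $\big||\rho|-\Omega\big|\ge l^3/H$, while $\|\cT(\Omega)\|=e^l(1+o(1))$.

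So $\Gamma=\sup_\R\|\cT\|\ge1/(2h)$ is attained within $l^3/H$ of $\Omega$. Rescaling time, we can move this peak to any frequency $\Omega(1+o(1))$.

\emph{The operator.} Divide $[0,h]$ into $n$ equal stages. The $j$-th stage starts with an amplifier with peak at $R_j=\Omega e^{-jh/(10n)}$. Then $\gamma=1$ until the middle of the stage. In the second half,
\[
\gamma=1+\beta(\tau)\chi_1(x).
\]
Here $\chi_1\in C_0^\infty$ equals $x$ near $0$ and $|\chi_1|\le1$, and $0\le\beta\le1/2$ is a rescaled fixed bump with integral $h/(10n)$. Assumption $\mathbf{(H}_2\mathbf{)}$ holds.

\emph{Tameness.} The resonant bands have width $O(l^5/h)$ and spacing $\asymp l^6/(nh)$. If the intervals shrink fast enough, all the bands are disjoint, and only $O(\ln(2+|\rho|))$ stages have $h|\rho|\gtrsim1$. While $\Lambda|\rho|\le1$ we have $\int t|a|\,dt\lesssim1$, so $v^0$ and $v^1$ stay bounded. Afterwards, the monotone factor $\tilde\lambda$ increases the energy polynomially. Each stage contributes a bounded factor, except for at most one resonant amplifier, which multiplies $|Z|$ by at most $h^{-3}\lesssim|\rho|^3$. Hence $L$ is tame.

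\emph{Growth.} At $\tau=0$ take $u=e^{iR_1x}\phi(lx/h)$ and $u_\tau=-u_x$, where $\phi\in C_0^\infty$. The solution stays in $|x|\le3h$. Outside the amplifiers, $Z_\pm=u_\tau\pm\gamma u_x$ satisfy
\[
(\partial_\tau\mp\gamma\partial_x)Z_\pm=(\pm\gamma_\tau-\gamma\gamma_x)u_x=O_n(1)|Z|.
\]
This is pure transport, up to a relative error $o(1)$ in $L^2$. The flow is affine, and in each stage it multiplies the frequency of the right-moving packet $Z_-$ by $e^{-h/(10n)}$. So this packet enters the $j$-th amplifier with frequency $R_j$.

By Bernstein's inequality, $\|\cT(\rho)-\cT(R_j)\|\lesssim\Gamma H|\rho-R_j|$ for that amplifier. The packet has frequency spread $l/h=o(1/H)$. Up to a relative error $o(\Gamma)$, the amplifier thus acts on it as the constant matrix $\cT(R_j)$, whose diagonal entries have modulus at least $\Gamma/2$.

The left-moving packet so created falls behind by $\asymp h/n$ in the free part of the stage. Nothing it generates can catch up, since all speeds are $1+O(h)$. Each stage has norm at most $2\Gamma$, so the total relative error is $o(\Gamma^n)$. It follows that $\|u_\tau(h)\|\ge c_nh^{-n}\|u_\tau(0)\|$. The data have frequency $\asymp\Omega\le h^{-3}$, and $n$ is arbitrary. So \eqref{eq:uwp} fails.
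\end{proof}

\begin{proof}[Proof of b)]
Here we couple the two modes in a way that no frozen equation can detect. For each $n\ge2$ choose a very large integer $R=R_n$, and $n$ intervals with $h=R^{-1+j/n^2}$, $1\le j\le n$.

\emph{The operator.} Fix a real $\beta_0\in C_0^\infty((0,\frac13)\cup(\frac23,1))$, with integrals $6$ and $-6$ over the two components. On the first and last thirds of the $j$-th interval let
\[
\hat a=\rho^2+i\beta\rho,\qquad\beta=(-1)^jh^{-1}\beta_0(\tau/h)\ln R.
\]
Fix real $f,\chi_2\in C_0^\infty(\R)$, with $\int f'(z)e^{2iz}dz\ne0$ and $\chi_2=\cos x$ for $|x|\le10$. On the middle third let
\[
\hat a=\theta_\tau^2\rho^2+\tfrac12\{\theta,\tau\},\qquad\theta=\tau+R^{-5}f\big(R(\tau-h/2)\big)\chi_2(x),
\]
where $\{\theta,\tau\}$ is the Schwarzian derivative. The $k$-th time derivatives of $\theta_\tau^2-1$ and $\{\theta,\tau\}$ are $O(R^{k-2})$, which is $O(h^{-k})$ as soon as $n\ge k$. Thus $\mathbf{(H}_q\mathbf{)}$ holds for every $q>1$.

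\emph{The frozen equations.} In the middle third, $\theta_\tau^{-1/2}e^{\pm i\rho\theta}$ are exact solutions. So the transfer matrix there is that of $\hat a=\rho^2$.

Let $\iota=1/(3n^2)$ and $h|\rho|\ge R^\iota$. On the outer thirds, the pointwise iteration of Lemma \ref{lem:ric} gives
\[
m_\pm=\pm i\rho\mp\beta/2+O\big(\ln^2R/(h^2|\rho|)\big),
\]
with $m_\pm=\pm i\rho$ off the support of $\beta$. In the basis $v_\tau\pm i\rho v$, the transfer matrix of each outer third is therefore diagonal up to $O(R^{-\infty})$. Its entries have modulus $R^{\pm3}(1+o(1))$, with opposite exponents on the two thirds. The whole interval changes the energy by a bounded factor, and by at most $R^C\le|\rho|^{2C}$ at intermediate times. There are $O(\ln(2+|\rho|))$ such intervals.

The intervals with $h|\rho|\le R^{-\iota}$ contribute $O(1)$ in total to $\int t|a|\,dt$. If $R_n$ grows fast enough, at most one interval remains, and it contributes a factor $R^C\le|\rho|^{C'}$. As in a), the solutions of $v''+av=0$ satisfy \eqref{eq:tame}.

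\emph{Growth.} By finite propagation speed we may compute with $2\pi$-periodic solutions, taking $\Phi_1=1$ and $\chi_2=\cos x$. In the time $z=R(\tau-h/2)$, the equation of the middle third is
\[
u_{zz}+(D/R)^2u+R^{-4}\cos x\,\big(2f'(D/R)^2+\tfrac12f'''\big)u+\dots=0.
\]
Expand its solution in powers of $R^{-4}\cos x$. The term of order $N$ shifts the frequency by at most $N$, and the energy inequality bounds the remainder after it by $O(R^{-4N-4})$. To first order, a mode $e^{i\xi(x\pm\tau)}$ with $\xi=R+O(1)$ produces modes of the opposite type at $\xi'=\xi+1$ and $\xi'=\xi-1$. Their amplitude is comparable to
\[
R^{-4}\,\frac{|4\xi^2-(\xi+\xi')^2|}{R^2}\,\Big|\int f'(z)e^{i(\xi+\xi')z/R}dz\Big|\asymp R^{-5}.
\]

Across a whole interval, the type amplified in the first third is thus converted into the opposite type, at the frequencies $\xi\pm1$, with gain $\asymp R^3R^{-5}R^3=R$. All other transitions are $O(1)$. Since the sign of $\beta$ alternates, the new type is the one amplified at the start of the next interval. Between the intervals, the Liouville-Green approximation preserves both types up to $o(1)$, with the common amplitude $\tilde\lambda^{-1/2}$.

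Start with $e^{iR(x+\tau)}$. Exactly one leading path reaches the frequency $R+n$, and its final amplitude is at least $c_nR^{n-1}$. As $n$ is arbitrary, \eqref{eq:uwp} fails.
\end{proof}

\end{document}
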